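\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The number of Hilbert functions of given length]{An asymptotic expansion and a ratio limit theorem for the number of Hilbert functions of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(n)$ be the number of Hilbert functions of standard graded algebras of length $n$. Stanley and Zanello showed that $\log L(n)$ lies between multiples of $\sqrt n$ and $\sqrt n\log n$, and asked for the exact asymptotics. By randomization and saddle-point analysis, we obtain a complete asymptotic expansion
$\log L(n)\sim\pi n^{1/2}+c_2n^{1/4}+c_3n^{1/6}+\cdots$,
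in which every coefficient is positive. We also prove that $L(n+1)/L(n)$ converges to $1$, with a precise rate, which settles a question of Roberts from 1992.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a standard graded algebra over a field, of finite vector space dimension $n$, and let $h_i$ be the dimension of its part of degree $i$. In 1927 Macaulay \cite{Ma27} characterized the Hilbert functions $h=(h_0,h_1,\dots)$ which arise in this way. They are the sequences of non-negative integers with sum $n$ such that
\begin{equation}\label{eq:mac}
h_0=1\qquad\text{and}\qquad h_{i+1}\le h_i^{\langle i\rangle}\quad\text{for all }i\ge1.
\end{equation}
Here $0^{\langle i\rangle}=0$, and if $a=\binom{a_i}{i}+\dots+\binom{a_j}{j}$ with $a_i>\dots>a_j\ge j\ge1$, then $a^{\langle i\rangle}=\binom{a_i+1}{i+1}+\dots+\binom{a_j+1}{j+1}$. Such a sequence is called an \emph{O-sequence} of length $|h|=n$. We write $L(n)$ for their number. The first values are $1,1,2,3,5,8,12$.

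Although \eqref{eq:mac} is explicit, even the order of magnitude of $\log L(n)$ has been unknown. Enkosky and Stone \cite{EnSt14} (2014) bounded $L(n)$ below by the number of partitions of $n$ into distinct parts and above by the Fibonacci numbers. Stanley and Zanello \cite{StZa19} (2019) proved that, for some $c,C>0$ and all $n>2$,
\begin{equation}\label{eq:SZ}
e^{c\sqrt n}\le L(n)\le e^{C\sqrt n\log n},
\end{equation}
and posed the problem of finding an exact asymptotic estimate. Cioffi, Guida and Pirozzi \cite{CGP26} (2026) computed $L(n)$ for $n\le1100$ and fitted the bounds \eqref{eq:SZ} to these data. To our knowledge, \eqref{eq:SZ} has not been improved. Our main result is the following.

\begin{theorem}\label{thm:main}
There are positive constants $c_1=\pi,c_2,c_3,\dots$ such that, for every fixed $K\ge1$ and as $n\to\infty$,
\[
\log L(n)=\sum_{k=1}^{K}c_k\,n^{\frac1{2k}}+O\big(n^{\frac1{2K+2}}\big).
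\]
For $k\ge2$ we have $c_k=(2/\pi)^{1/k}\gamma_k$, where $\gamma_k$ is given by the variational formula \eqref{eq:gamma}.
\end{theorem}

The theorem determines $\log L(n)$ up to an arbitrarily small power of $n$. It does not give $L(n)$ up to a factor $1+o(1)$, and we have no closed form for $c_2,c_3,\dots$. However, since no $c_k$ vanishes, it shows that there is no formula of Hardy--Ramanujan type: $L(n)$ is not asymptotic to $Cn^{a}e^{g(n)}$ for any finite linear combination $g(n)$ of powers of $n$.

The exponents have an informal explanation. The entries of a typical O-sequence are of order $\sqrt n$, while there are about $i^k/k!$ monomials of degree $i$ in $k+1$ variables. Hence $k+1$ variables become sufficient around degree $n^{1/(2k)}$. Condition \eqref{eq:mac} changes its character at each of these scales, and each change contributes one term.

An older problem concerns the quotients $L(n+1)/L(n)$. Roberts asked in 1992 whether they tend to a limit larger than $1$; see \cite{CGP26}. It is shown in \cite{CGP26} that they converge to $1$ in the strong Ces\`aro sense, which answers the question under the assumption that the limit exists. We remove this assumption.

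\begin{theorem}\label{thm:ratio}
For every $\eps>0$, as $n\to\infty$,
\[
\frac{L(n+1)}{L(n)}=1+\frac{\pi}{2\sqrt n}+O\big(n^{-\frac34+\eps}\big).
\]
\end{theorem}

The method also applies when the number of variables is bounded. Let $L_r(n)$ count the O-sequences of length $n$ with $h_1\le r$. By \cite{GMR83}, this is the number of Hilbert functions of sets of $n$ points in projective $r$-space over an infinite field. For $r=2$ it is the number of partitions of $n$ into distinct parts.

\begin{theorem}\label{thm:points}
For fixed $r\ge3$ and $\eps>0$, with $c_k$ as in Theorem~\ref{thm:main},
\[
\log L_r(n)=\sum_{k=1}^{r-2}c_k\,n^{\frac1{2k}}+O\big(n^{\frac1{2r-2}+\eps}\big).
\]
\end{theorem}

Our strategy is taken from the work of Storm and Zeindler \cite{StZe16} on permutations with polynomial cycle weights; earlier forms of it appear in \cite{ArTa94,Fr93}. One randomizes the size, so that the original model becomes a conditioned one, and then controls the conditioning by a saddle-point estimate for a large block of independent components. A randomized O-sequence is not a family of independent variables. It does, however, contain an independent block with sufficiently large variance, namely the multiplicities in its non-increasing tail. The same device is applied once more for each variable, with the initial degree in the role of the size. We also use a slicing of monomial order ideals of the kind employed by Linusson \cite{Li99}, and the constant $\pi$ comes from the anti-lecture hall theorem of Corteel and Savage \cite{CoSa03}.

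Section~\ref{sec:gen} collects the tools. Section~\ref{sec:fixed} analyses the generating functions for a fixed number of variables, and the three theorems are proved in Section~\ref{sec:exp}.

\section{Generalities}\label{sec:gen}

Throughout the paper $\beta>0$ is small and
\[
q=e^{-\beta},\qquad \ell=\log(1/\beta),\qquad N_k=\beta^{-1/k}.
\]
We write $\tO(g)$ for $O(\ell^Cg)$ with some constant $C$. Constants may depend on $k$ and on the parameters that are declared fixed.

\subsection{Compressed order ideals}

An \emph{order ideal} is a finite set of monomials in $X_0,X_1,\dots$ which is closed under taking divisors. Write $m\prec m'$ if, at the largest index where their exponents differ, $m$ has the smaller exponent. An order ideal is \emph{compressed} if with each monomial it contains all smaller monomials of the same degree. By Macaulay's theorem (see \cite{St78}), counting the monomials of a non-empty order ideal by degree gives an O-sequence, and every O-sequence comes from exactly one compressed order ideal.

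Taking the union of two order ideals in disjoint sets of variables, we see that $a\mapsto a^{\langle i\rangle}$ is superadditive. Splitting $a$ into summands $\binom{i+j}{j}$ and $1$ then gives, for $i,j\ge1$,
\begin{equation}\label{eq:super}
a^{\langle i\rangle}\ge a+\Big\lfloor a\Big/\binom{i+j}{j}\Big\rfloor\binom{i+j}{j-1}.
\end{equation}

Let $\cI_k$ be the set of compressed order ideals in $X_0,\dots,X_k$, including the empty one. For $I\in\cI_k$ put
\[
\alpha(I)=\min\{a:X_k^a\notin I\},\qquad \omega(I)=\min\{a:X_0^a\notin I\}.
\]
Thus the initial degree $\alpha(I)$ is the first degree in which a monomial in $X_0,\dots,X_k$ is missing, and $\omega(I)$ is the first degree in which all are missing. The set $\cI_k$ is a distributive lattice under union and intersection, and both $\alpha$ and $\omega$ turn these operations into maximum and minimum.

\begin{lemma}\label{lem:slice}
The elements of $\cI_{k+1}$ with $\alpha(I)=a\ge1$ are precisely the sets $I=\bigcup_{j<a}X_{k+1}^jI_j$, where $I_0,\dots,I_{a-1}\in\cI_k$ are non-empty and
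\begin{equation}\label{eq:chain}
\omega(I_j)<\alpha(I_{j-1})\qquad\text{for }1\le j<a.
\end{equation}
Moreover, $\omega(I)=\omega(I_0)$.
\end{lemma}

\begin{proof}
The slices $I_j$ of a compressed order ideal are compressed order ideals. If $I_j$ contains a monomial of degree $d$, then $I_{j-1}$ must contain all monomials of degree $d+1$, and this is \eqref{eq:chain}. Conversely, under \eqref{eq:chain}, if $I_j$ contains a monomial of degree $d$, then $I_{j-i}$ contains all monomials of degree at most $d+i$ for $1\le i\le j$. Hence $I$ is a compressed order ideal.
\end{proof}

\subsection{Generating functions}\label{sec:gf}

For integers $0\le a\le t$ and for $z>0$ define
\[
V_k(a,t)=\sum_{\substack{I\in\cI_k\\ \alpha(I)=a,\ \omega(I)\le t}}q^{|I|},
\qquad
\Xi_k(t;z)=\sum_{a=0}^tz^aV_k(a,t).
\]
Since $I$ is determined by its numbers of monomials of degrees $a,\dots,t-1$,
\begin{equation}\label{eq:Vtriv}
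V_k(t,t)=q^{\binom{t+k}{k+1}},\qquad 0<V_k(a,t)\le q^{\binom{a+k}{k+1}}(1-q)^{-(t-a)}.
\end{equation}
Lemma~\ref{lem:slice} gives $\Xi_1(t;z)=\prod_{s=1}^t(1+zq^s)$. Removing the slice $I_0$ gives
\begin{equation}\label{eq:rec}
\Xi_{k+1}(t;z)=z\sum_{a=0}^tV_k(a,t)\,\Xi_{k+1}(a-1;z),\qquad \Xi_{k+1}(-1;z):=1/z.
\end{equation}

\begin{lemma}\label{lem:U}
Let $k,t\ge1$ and $U_k(d,t):=V_k(t-d,t)/V_k(t,t)$. For $0\le d\le t/2$,
\[
U_k(d,t)=\frac1{d!}\Big(\frac{t^k}{k!}\Big)^d\exp\Big(O\Big(\frac{d^2}{t}+d\beta t^k\Big)\Big).
\]
The upper bound holds for all $0\le d\le t$.
\end{lemma}

\begin{proof}
For $t-d\le i<t$ let $m_i$ be the smallest monomial of degree $i$ outside $I$. Closure under division is equivalent to $m_{i+1}\preceq X_0m_i$ for all $i$. Indeed, this is necessary because $X_0m_i\notin I$, and it is sufficient because $m\succeq m_i$ implies $X_jm\succeq X_0m_i$. After deleting the powers of $X_0$, we are counting sequences $u_{t-d}\succeq\dots\succeq u_{t-1}$ of monomials in $X_1,\dots,X_k$ with $\deg u_i\le i$. With $M_i=\binom{i+k}{k}$, their number lies between $M_{t-d}^d/d!$ and $(M_{t-1}+d)^d/d!$. Each contributes a weight between $1$ and $\exp(\beta dM_{t-1})$ to $U_k(d,t)$.
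\end{proof}

The next lemma allows us to return from the randomized initial degree to a fixed one. It is an analogue of Karlin's results on passage times of totally positive chains \cite{Ka64}.

\begin{lemma}\label{lem:logc}
For $k\ge1$ and $0<a<t$ we have $V_k(a-1,t)V_k(a+1,t)\le V_k(a,t)^2$.
\end{lemma}

\begin{proof}
We use the following case of the Ahlswede--Daykin inequality \cite{AhDa78}. If a weight $w\ge0$ on a finite distributive lattice satisfies $w(x)w(y)=w(x\vee y)w(x\wedge y)$, then $w(\mathcal A)w(\mathcal B)\le w(\mathcal A\vee\mathcal B)\,w(\mathcal A\wedge\mathcal B)$ for all subsets $\mathcal A,\mathcal B$.

Take the $(a+1)$-fold power of $\{I\in\cI_{k-1}:\omega(I)\le t+1\}$ with the weight $q^{\sum|I_j|}$, and let $\top$ be the largest element of a factor. Let $\mathcal S_b$ be the set of sequences of slices counted by $V_k(b,t)$. Put $\mathcal A=\mathcal S_{a+1}$ and $\mathcal B=\{\top\}\times\mathcal S_{a-1}\times\{\emptyset\}$. Unions and intersections preserve \eqref{eq:chain} and non-emptiness. Hence $\mathcal A\vee\mathcal B\subset\{\top\}\times\mathcal S_a$ and $\mathcal A\wedge\mathcal B\subset\mathcal S_a\times\{\emptyset\}$. Cancelling $q^{|\top|}$ gives the claim.
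\end{proof}

Call $a$ a \emph{$z$-mode} if it maximizes $z^aV_k(a,t)$. By Lemma~\ref{lem:logc}, this happens exactly when $z$ lies between $V_k(a-1,t)/V_k(a,t)$ and $V_k(a,t)/V_k(a+1,t)$, where the end values are $0$ for $a=0$ and $\infty$ for $a=t$. These intervals are consecutive. We have
\begin{equation}\label{eq:mode}
V_k(a,t)\le z^{-a}\,\Xi_k(t;z)\le(t+1)V_k(a,t),
\end{equation}
where the first inequality holds for all $a$ and the second for every $z$-mode.

To allow arbitrarily many variables, consider the compressed order ideals which contain $X_k^t$ and have no monomial of degree above $t$. Let $R_k(t)$ be the sum of $q^{e}$ over them, where $e$ counts the monomials that involve a variable beyond $X_k$. Then
\begin{equation}\label{eq:R}
1\le R_k(t)\le(1-q)^{-t},\qquad R_k(t)=\sum_{a=0}^tV_{k+1}(a,t)R_{k+1}(a).
\end{equation}
The bounds are obtained as in \eqref{eq:Vtriv}. For the identity, note that the monomials whose last variable is $X_{k+1}$ form a set $X_{k+1}I'$ with $I'\in\cI_{k+1}$ and $\omega(I')\le t$. If $a=\alpha(I')$, then later variables occur only in degrees at most $a$, and the part of degree at most $a$ is counted by $R_{k+1}(a)$. Given $a$, these two pieces can be chosen independently. In particular,
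\begin{equation}\label{eq:RXi}
\Xi_{k+1}(t;1)\le R_k(t)\le\Xi_{k+1}(t;2/\beta).
\end{equation}

We now randomize the length. Let $G(\beta)=\sum_nL(n)q^n$, which is finite by \eqref{eq:SZ}, and put $\PP_\beta[h]=q^{|h|}/G(\beta)$. Conditioning on $|h|=n$ gives the uniform distribution, and
\begin{equation}\label{eq:cond}
L(n)=e^{\beta n}\,G(\beta)\,\PP_\beta\big[|h|=n\big].
\end{equation}
Let $t=t(h)$ be the largest index with $h_t\ge t+1$, and call $(h_0,\dots,h_t)$ the \emph{head} of $h$. Since $a^{\langle i\rangle}=a$ for $a\le i$, the remaining entries form an arbitrary partition with parts at most $t+1$. Therefore
\begin{equation}\label{eq:G}
G(\beta)=\sum_{t\ge0}q^{\binom{t+2}{2}}R_1(t)\prod_{m=1}^{t+1}\frac1{1-q^m}.
\end{equation}
Moreover, given the head, the sum of the remaining entries is distributed as $T_{t+1}$. Here $T_b=\sum_{m\le b}mZ_m$, and the $Z_m$ are independent with $\PP_\beta[Z_m=j]=(1-q^m)q^{mj}$.

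\subsection{Saddle point analysis}

The following estimate for the independent block is of a standard kind; compare \cite{Fr93,StZe16}.

\begin{lemma}\label{lem:local}
Fix $M>1$ and $0<\eps<1/2$, and let $1/M\le b\beta\le M$. Then
\begin{equation}\label{eq:chern}
\PP_\beta\big[|T_b-\EE_\beta T_b|\ge\tfrac12\beta^{-3/2-\eps}\big]\le\exp(-c\beta^{-2\eps}).
\end{equation}
Uniformly for integers $j$ with $|j-\EE_\beta T_b|\le\beta^{-3/2-\eps}$,
\[
\PP_\beta[T_b=j]\ge\exp(-C\beta^{-2\eps}),\qquad
\frac{\PP_\beta[T_b=j+1]}{\PP_\beta[T_b=j]}=1+O(\beta^{3/2-\eps}).
\]
\end{lemma}

\begin{proof}
Let $g(u)=-\sum_{m\le b}\log(1-e^{-um})$. Under $\PP_u$ the variable $T_b$ has mean $-g'(u)$ and variance $g''(u)$, and $g''(u)\asymp\beta^{-3}$ for $\beta/2\le u\le2\beta$. Chernoff's bound gives \eqref{eq:chern}. The saddle point $u$, defined by $-g'(u)=j$, satisfies $u-\beta=O(\beta^{3/2-\eps})$, and
\begin{equation}\label{eq:tilt}
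\PP_\beta[T_b=i]=\PP_u[T_b=i]\exp\big((u-\beta)i+g(u)-g(\beta)\big).
\end{equation}
For $i=j$ the exponent is $O(\beta^{-2\eps})$ by Taylor's formula.

Let $\chi$ be the characteristic function of $T_b-j$ under $\PP_u$. Since $e^{-um}$ is bounded below for $m\le b$, we have for $|\theta|\le\pi$
\[
|\chi(\theta)|=\prod_{m\le b}\Big(1+\frac{4e^{-um}\sin^2(m\theta/2)}{(1-e^{-um})^2}\Big)^{-1/2}
\le\exp\big(-c\min(\theta^2b^3,b)\big).
\]
The third moments of the summands add up to $O(\beta^{-4})=o(\beta^{-9/2})$, so Lyapunov's central limit theorem applies. Fourier inversion and dominated convergence give $\PP_u[T_b=j]\asymp\beta^{3/2}$. Furthermore,
\[
\big|\PP_u[T_b=j+1]-\PP_u[T_b=j]\big|\le\int_{-\pi}^{\pi}|\theta\chi(\theta)|\,d\theta=O(\beta^3).
\]
Both remaining assertions now follow from \eqref{eq:tilt}.
\end{proof}

\subsection{Asymptotics}

We introduce the functions that describe the scale $N_k$. Let $w_1(y)=\log(1+y)$. For $k\ge2$ let $w_k$ be Lambert's function, given by $w_k(y)e^{w_k(y)}=y$. In both cases $w_k$ is analytic at $0$ and $w_k(y)=y+O(y^2)$. Put
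\begin{gather*}
\Lambda_k(u,\theta)=w_k\Big(\frac{u^{k-1}}{(k-1)!}\,e^{u^k/k!-\theta}\Big),\\
J_{k,\theta}(y,x)=\theta(x-y)+\int_0^x\Big(\Lambda_k(u,\theta)-\frac{u^k}{k!}\Big)du.
\end{gather*}
For $k\ge2$ let $J_k=\inf_{\theta\in\mathbb R}J_{k,\theta}$ and
\[
B_k(\zeta)=\int_0^\infty\log\frac{u^k}{k!\,\Lambda_k(u,\zeta)}\,du,\qquad
B_k^*(x)=\inf_{\zeta\in\mathbb R}\big(B_k(\zeta)-\zeta x\big).
\]
The constants in Theorem~\ref{thm:main} are
\begin{equation}\label{eq:gamma}
\gamma_k=\sup\Big\{B_k^*(y_0)+\sum_{j=1}^mJ_k(y_j,y_{j-1})\Big\},\qquad k\ge2,
\end{equation}
where the supremum is over all finite sequences $y_0>\dots>y_m>0$ with $y_m\le1$. Their finiteness will be part of the proof. We also set $\gamma_1=\pi^2/4$.

\begin{lemma}\label{lem:B}
Let $k\ge2$.
\begin{enumerate}
\item If $\zeta=O(\ell)$, then $B_k(\zeta)=\tO(1)$. If moreover $u_0^k/k!\ge\ell^2$ and $\log u_0=O(\ell)$, then the range $u\ge u_0$ contributes $\tO(u_0^{1-k})$ to $B_k(\zeta)$.
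\item $B_k'$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$, and $B_k(\zeta)\to-\infty$ as $\zeta\to-\infty$.
\item $B_k(\zeta)>-ke^{-\zeta}$ for all $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=u^k/k!$ and $\Lambda=\Lambda_k(u,\zeta)$. By the definition of $\Lambda$, the integrand is
\begin{equation}\label{eq:Lam}
\log(\mu/\Lambda)=\log(u/k)+\zeta+\Lambda-\mu.
\end{equation}
Let $\zeta=O(\ell)$. For $\mu\le\ell^2$ the integrand is $O(\ell^2+|\log u|)$. For $\mu\ge\ell^2$ we get $\Lambda=\mu+O(\ell+\log u)$, so that it is $O((\ell+\log u)u^{-k})$. This proves (1) and the convergence of the integral.

The $\zeta$-derivative of the integrand is $1/(1+\Lambda)$, and $\Lambda$ decreases from $\infty$ to $0$ as $\zeta$ increases. Monotone convergence gives (2).

For (3), put $v_0=ke^{-\zeta}$ and $v=u\Lambda/\mu$. Then \eqref{eq:Lam} reads $\log(v_0/v)=\mu(v/u-1)$, so $v$ lies strictly between $u$ and $v_0$ when $u\neq v_0$. The integrand $\log(u/v)$ is therefore positive for $u>v_0$ and exceeds $\log(u/v_0)$ for $u<v_0$. Finally, $\int_0^{v_0}\log(u/v_0)\,du=-v_0$.
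\end{proof}

\section{A fixed number of variables}\label{sec:fixed}

In this section we determine $\Xi_k(t;z)$ in three successive ranges: for $t$ up to about $N_k$, for $t$ between the scales $N_k$ and $N_{k-1}$, and for $t$ of order $N_{k-1}$. Given $k$ and $z$, write
\[
D(s)=\frac{s^{k-1}}{(k-1)!},\qquad \mu(s)=\frac{\beta s^k}{k!},\qquad
\lambda(s)=w_k\big(D(s)e^{\mu(s)}/z\big).
\]
The function $\lambda$ is increasing, and $\lambda(N_ku)=\Lambda_k(u,\theta)$ if $z=e^\theta N_k^{k-1}$. For $k\ge2$,
\begin{equation}\label{eq:lam}
ze^{\lambda-\mu}=\frac D\lambda,\qquad \frac{\lambda'}{\lambda}=\frac{k-1+k\mu}{s(1+\lambda)}.
\end{equation}

In the first range it is important that the error term is small when $\lambda$ is small.

\begin{lemma}\label{lem:first}
Fix $k\ge1$ and $C_0$. Uniformly for $|\log z|\le C_0\ell$ and $t\ge1$ with $\mu(t)\le\ell^2$,
\[
\log\frac{\Xi_k(t;z)}{z^tV_k(t,t)}=\log\sum_{d=0}^tU_k(d,t)z^{-d}=\int_0^t\lambda(s)\,ds+\tO(\lambda(t)).
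\]
\end{lemma}

\begin{proof}
The first equality holds by definition. The integral differs from $\sum_{s=1}^t\lambda(s)$ by at most $\lambda(t)$, and for $k=1$ this sum equals the left-hand side. Let $k\ge2$, and write the left-hand side as $\sum_{s=1}^t\lambda(s)+\log Y(t)$, with $Y(0)=Y(-1)=1$. By \eqref{eq:lam}, the recursion \eqref{eq:rec} becomes $Y(t)=\sum_{d=0}^tp_t(d)Y(t-d-1)$, where
\[
p_t(d)=U_{k-1}(d,t)\,e^{-\lambda(t-d)}\prod_{s=t-d+1}^{t}\frac{\lambda(s)}{D(s)}\exp\Big(\beta\binom{s+k-2}{k}-\mu(s)\Big).
\]
Put $\lambda=\lambda(t)$ and $\xi=\beta t^{k-1}$. In our range $\lambda=O(\ell^2)$, $\xi=O(\ell^2/t)$ and $\xi\le1$. Lemma~\ref{lem:U} gives
\[
p_t(d)=\frac{e^{-\lambda(t-d)}}{d!}\,e^{O(d^2/t+d\xi)}\prod_{s=t-d+1}^t\lambda(s)
\]
for $d\le t/2$, and the corresponding upper bound for all $d$. In particular, $p_t(d)\le(C\lambda)^d/d!$. By induction $\log Y(t)\le Ct\lambda$, and trivially $\log Y(t)\ge-t\lambda$. This proves the lemma for $t\le\ell^9$.

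Let $t>\ell^9$. By \eqref{eq:lam}, the derivatives of $\lambda(s)$ and $\log\lambda(s)$ are $O(\ell^2/t)$ on $[t/2,t]$. Thus
\[
p_t(d)=e^{-\lambda}\frac{\lambda^d}{d!}\big(1+O(\ell^2d^2/t)\big)\qquad\text{for }d\le\ell^3,
\]
while $\sum_{d>\ell^3}(C\lambda)^d/d!=O(\lambda/t)$. Hence $\sum_dp_t(d)=1+O(\ell^4\lambda/t)$, and
\[
|\log Y(t)|\le\max_{s<t}|\log Y(s)|+O(\ell^4\lambda(t)/t).
\]
Summing over $t$ and using the monotonicity of $\lambda$ completes the proof.
\end{proof}

In the second range, an error of order one in each step of \eqref{eq:rec} would add up to order $N_k$, which is the size of the term we are looking for. We avoid this by a polynomial correction.

\begin{lemma}\label{lem:second}
Fix $k\ge2$, $C_0$ and $0<\delta<1$. There is a polynomial $\tau$ with $\tau(0)=0$, depending only on $k$ and $\delta$, such that uniformly for $|\log z|\le C_0\ell$ and $\beta t^{k-1}\le\beta^\delta$,
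\[
\log\Xi_k(t;z)=\phi(t)+\tO(1),\qquad
\phi(t):=\int_0^t\Big(\log\frac{D(s)}{\lambda(s)}+\tau(\beta s^{k-1})\Big)ds.
\]
\end{lemma}

\begin{proof}
For $\mu(t)\le\ell^2$ the assertion holds for any $\tau$, by Lemma~\ref{lem:first}, \eqref{eq:Vtriv} and \eqref{eq:lam}. Set $\phi(-1)=0$ and $Y(t)=\Xi_k(t;z)e^{-\phi(t)}$. Then
\[
Y(t)=\sum_{d=0}^tp_t(d)Y(t-d-1),\qquad p_t(d)=zV_{k-1}(t-d,t)\,e^{\phi(t-d-1)-\phi(t)}.
\]
Assume $\mu(t)>\ell^2$, and put $\lambda=\lambda(t)$, $D=D(t)$, $\xi=\beta t^{k-1}$ and $\eta=\lambda/t$. On $[t/2,t]$ we have $\lambda(s)=\mu(s)+O(\ell)$. Hence $\eta=\xi/k!+O(\ell/t)$ and $\eta\asymp\xi\le\beta^\delta$. We will choose $\tau$ so that
\begin{equation}\label{eq:resid}
\sum_dp_t(d)=1+\tO(\eta),\qquad\sum_{d\ge\lambda/2}p_t(d)\ge\frac12.
\end{equation}

\emph{The weights.} By \eqref{eq:lam}, $zV_{k-1}(t,t)=(D/\lambda)e^{-\lambda+O(\xi)}$. Since $\lambda(s)$ increases,
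\[
\phi'(s)\ge\log(D/\lambda)-(k-1)\log(t/s)-1\qquad\text{for }0<s\le t.
\]
With Lemma~\ref{lem:U} this gives $p_t(d)\le C(C\lambda)^d/d!$ for all $d$. So for a large constant $C_1$, the terms with $d>C_1\lambda$ contribute $O(e^{-\lambda})=O(\eta)$.

Next, $D(s)/\lambda(s)=\frac{k}{\beta s}\cdot\frac{\mu(s)}{\lambda(s)}$, and on $[t/2,t]$ we have
\[
\frac{d}{ds}\log\frac{\mu(s)}{\lambda(s)}=\frac{1+k(\lambda(s)-\mu(s))}{s(1+\lambda(s))}=O\Big(\frac{\ell}{t\lambda}\Big).
\]
Thus $\phi'(s)=\log(D/\lambda)+\log(t/s)+\tau(\beta s^{k-1})+O(\ell/t)$ for $t-s=O(\lambda)$. For $d\le C_1\lambda$ we obtain
\begin{equation}\label{eq:p}
p_t(d)=U_{k-1}(d,t)\Big(\frac\lambda D\Big)^d\exp\big(-\lambda-\lambda Q(d/\lambda)+\tO(\eta)\big),
\end{equation}
where
\[
Q(r)=\int_0^r\Big(-\log(1-\eta u)+\tau\big(\xi(1-\eta u)^{k-1}\big)\Big)du.
\]
Both $Q'$ and $Q''$ are $O(\eta)$ on bounded intervals.

\emph{The saddle point.} Apply Lemma~\ref{lem:first} with $k-1$ in place of $k$ and $D/(\lambda e^\theta)$ in place of $z$. For $|\theta|\le1$ it gives
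\begin{equation}\label{eq:P}
\log\sum_dU_{k-1}(d,t)\Big(\frac{\lambda e^\theta}{D}\Big)^d=\lambda P(\theta)+\tO(\eta),
\end{equation}
where
\[
P(\theta)=\frac1\eta\int_0^1w_{k-1}\big((k-1)\eta\,u^{k-2}e^{\theta+\xi u^{k-1}/(k-1)!}\big)\,du.
\]
Regard $\eta$ and $\xi$ as independent parameters. Then $P$ and $Q$ are analytic in them near $(0,0)$, where $P(\theta)=e^\theta$ and $Q=0$. By the implicit function theorem, the function
\[
(\theta,r)\mapsto P(\theta)-\theta r-Q(r)-1
\]
has a unique critical point $(\theta_*,r_*)$ near $(0,1)$. It satisfies $r_*=P'(\theta_*)$ and $\theta_*=-Q'(r_*)$. The critical value $\Psi(\eta,\xi)$ is analytic, and $\Psi(0,0)=0$.

The derivative of a critical value with respect to a parameter is the partial derivative at the critical point. Hence adding $c\xi^j$ to $\tau(\xi)$ changes $\Psi(\xi/k!,\xi)$ by $-c\xi^j+O(\xi^{j+1})$. We can therefore choose the coefficients of $\tau$ one after another so that $\Psi(\xi/k!,\xi)=O(\xi^{1/\delta})$. For the actual values of $\eta$ and $\xi$, since $\beta t\le1$,
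\[
\lambda\Psi(\eta,\xi)=O(\lambda\beta+\lambda\ell/t)=\tO(\eta).
\]

Let $\nu$ be the probability distribution proportional to the summands of \eqref{eq:P} at $\theta=\theta_*$. Expanding $Q$ at $r_*$ in \eqref{eq:p}, we find
\[
p_t(d)=\nu(d)\exp\Big(\tO(\eta)+O\Big(\eta\,\frac{(d-\lambda r_*)^2}{\lambda}\Big)\Big)\qquad\text{for }d\le C_1\lambda.
\]
By \eqref{eq:P}, $\sum_d\nu(d)e^{u(d-\lambda r_*)}\le2e^{C\lambda u^2}$ for $|u|\le1/2$. Hence
\[
\nu\big(|d-\lambda r_*|\ge y\big)\le4e^{-cy^2/\lambda}\qquad\text{for }0\le y\le C_1\lambda.
\]
Since $\eta\to0$ and $e^{-c\lambda}=O(\eta)$, this proves \eqref{eq:resid}.

\emph{Summing the errors.} Let $\kappa$ be a sufficiently large fixed power of $\ell$, so that $\kappa\eta\to0$. By \eqref{eq:resid},
\[
\sum_dp_t(d)\Big(\frac{t-d+1}{t+2}\Big)^{\kappa}\le1+\tO(\eta)-\frac{\kappa\eta}{8}\le1,
\]
and in the same way the sum with exponent $-\kappa$ is at least $1$. Choose $Y_0=e^{\tO(1)}$ with $Y_0^{-1}\le Y\le Y_0$ in the initial range. Induction on $t$ gives $Y_0^{-1}(t+2)^{-\kappa}\le Y(t)\le Y_0(t+2)^\kappa$, and so $\log Y(t)=\tO(1)$.
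\end{proof}

In the third range only few steps of \eqref{eq:rec} remain, and we can afford a logarithmic error in each. The result separates the contributions of two neighbouring scales.

\begin{theorem}\label{thm:third}
For each $k\ge1$ there is a locally bounded function $A_k$ on $(0,\infty)$ with the following property. Fix $M>1$ and $\eps>0$. Uniformly for real $x\in[1/M,M]$, $t=\lfloor xN_k\rfloor$ and $z=e^\zeta N_{k+1}^k\in[1,\beta^{-2}]$,
\[
\log\Xi_{k+1}(t;z)=(k-1)t\log N_k+N_kA_k(x)+N_{k+1}B_{k+1}(\zeta)+O(\beta^{-\eps}).
\]
\end{theorem}

\begin{proof}
Write $N=N_k$ and
\[
F(t)=\log\Xi_{k+1}(t;z),\qquad f(t)=F(t)-(k-1)t\log N-N_{k+1}B_{k+1}(\zeta).
\]
Since $z\ge1$, the function $F$ is non-decreasing for $t\ge-1$. Fix a small $\delta>0$ and put $\rho=\beta^\delta$. Lemma~\ref{lem:second}, applied with $k+1$ and $\delta/2$, and Lemma~\ref{lem:B}(1) give
\begin{equation}\label{eq:init}
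f(t)=NS(t/N)+\tO(\rho^{-k})\qquad\text{for }\rho\ell^{-2}\le t/N\le\rho,
\end{equation}
where $S(x)=x\log(e(k+1)/x)+\int_0^x\tau(u^k)\,du$.

Let $\Theta=C_2\ell$ with a large constant $C_2$, and put $J^\Theta=\min_{|\theta|\le\Theta}J_{k,\theta}$. This function is $O(\ell)$-Lipschitz on bounded sets, and so is $S$ in the range of \eqref{eq:init}. Let $y_\pm=e^{\pm\Theta}N^{k-1}$. By Lemma~\ref{lem:first}, for $0\le a\le t\le MN$,
\begin{equation}\label{eq:leg}
\min_{y_-\le y\le y_+}\log\big(y^{-a}\Xi_k(t;y)\big)=(k-1)(t-a)\log N+NJ^\Theta\Big(\frac aN,\frac tN\Big)+\tO(1).
\end{equation}

\emph{A lower bound for one step.} We claim that
\begin{equation}\label{eq:low}
f(t)\ge f(s)+NJ^\Theta(s/N,t/N)-\tO(1)\qquad\text{for }0\le s<t\le MN.
\end{equation}
Put $a=s+1$. By Lemma~\ref{lem:U}, $U_k(1,t)\le y_+$, so $t$ is a $y_+$-mode. Hence either $a$ is a $y$-mode for some $y\in[y_-,y_+]$, or there is a $y_-$-mode larger than $a$. Since $y_-\le1$, in both cases \eqref{eq:mode} gives an $a'\ge a$ for which the left-hand side of \eqref{eq:leg} is at most $\log((t+1)V_k(a',t))$. By \eqref{eq:rec} and monotonicity, $F(t)\ge\log V_k(a',t)+F(s)$. This proves \eqref{eq:low}.

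\emph{An upper bound for one step.} Let $\rho N<t\le MN$, and let $a_*$ be a $1$-mode of $V_k(\cdot,t)$. By \eqref{eq:mode} and Lemma~\ref{lem:first},
\[
a_*\ge\log\Xi_k(t;1)-\log\Xi_k(t;1/e)-\log(t+1)\ge2ct/\ell
\]
with $c>0$ independent of $C_2$. Indeed, for the function $\lambda$ belonging to $\Xi_k(\cdot\,;y)$ with $1/e\le y\le1$, the quantity $1+\partial\lambda/\partial\log y$ equals $1/(1+\lambda)$ with $\lambda=O(\ell)$ if $k\ge2$, and equals $e^{-\lambda}$ with $\lambda=O(1)$ if $k=1$.

As $F$ is non-decreasing, the sum in \eqref{eq:rec} has a largest term with $a\ge a_*$. For $s=a-1$ we then have $ct/\ell\le s<t$ and $F(t)\le F(s)+\log V_k(a,t)+O(\ell)$. By \eqref{eq:mode} and \eqref{eq:leg}, the two sides of \eqref{eq:low} agree up to $\tO(1)$ for this $s$. By \eqref{eq:Vtriv} we also have
\begin{equation}\label{eq:cost}
0\le F(t)-F(s)\le O\big(\ell(t-s)\big)-\frac{\beta s^{k+1}}{(k+1)!}.
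\end{equation}

Start from $t_0=\lfloor xN\rfloor$ and repeat this step. We obtain $t_0>t_1>\dots>t_m$, where $m$ is the first index with $t_m\le\rho N$. Then $t_m\ge c\rho N/\ell$, and summing \eqref{eq:cost} shows that $m=O(\ell\rho^{-k-1})$. With \eqref{eq:init} we get
\begin{equation}\label{eq:up}
\frac{f(t_0)}N\le S\Big(\frac{t_m}N\Big)+\sum_{j=1}^mJ^\Theta\Big(\frac{t_j}N,\frac{t_{j-1}}N\Big)+\tO\Big(\frac{\rho^{-k-1}}{N}\Big).
\end{equation}

\emph{Convergence.} Let $\bar\beta\in[\beta/2,2\beta]$ and $\bar z\in[1,\bar\beta^{-2}]$, and let $\bar N$ and $\bar f$ be the corresponding objects. They satisfy \eqref{eq:init} and \eqref{eq:low} with the same $\rho$, $\Theta$ and $S$. Apply \eqref{eq:low} along the strictly decreasing sequence
\[
\bar t_0=\lfloor x\bar N\rfloor,\qquad \bar t_j=\lfloor t_j\bar N/N\rfloor-j\quad(1\le j\le m).
\]
For small $\delta$ we have $m=o(\rho N/\ell)$, so \eqref{eq:init} applies at $\bar t_m$. Since $\bar t_j/\bar N=t_j/N+O(m/N)$, comparison with \eqref{eq:up} yields
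\[
\frac{f(\lfloor xN\rfloor)}{N}\le\frac{\bar f(\lfloor x\bar N\rfloor)}{\bar N}+\tO\Big(\frac{\rho^{-2k-2}}{N}\Big).
\]
The roles of $\beta$ and $\bar\beta$ can be exchanged. For small $\delta$ the errors decay geometrically along $\beta,\beta/2,\beta/4,\dots$. Hence $f(\lfloor xN\rfloor)/N$ converges uniformly as $\beta\to0$ to a limit $A_k(x)$ which does not depend on $z$, and the error is $\tO(\rho^{-2k-2}/N)$. Since $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\section{The asymptotic expansion}\label{sec:exp}

In Section~\ref{sec:prelim} we combine all scales and expand $\log G(\beta)$. The remaining subsections pass from $G$ to its coefficients.

\subsection{Preliminaries}\label{sec:prelim}

By \eqref{eq:RXi}, Theorem~\ref{thm:third} and Lemma~\ref{lem:B}(1),
\begin{equation}\label{eq:base}
\log R_k(t)=(k-1)t\log N_k+N_kA_k(x)+\tO(N_{k+1}),\qquad t=\lfloor xN_k\rfloor,
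\end{equation}
locally uniformly in $x>0$. We also need a bound which holds for all $t$.

\begin{lemma}\label{lem:global}
For $k\ge1$ and all $t\ge0$,
\[
\log R_k(t)\le\tO(N_{k+1})+\sum_{i=1}^t\log\Big(1+\frac{2k+4}{\beta i}\Big)\le(k-1)t\log N_k+C(t+N_k).
\]
\end{lemma}

\begin{proof}
Let $r=k+2$. Every $I\in\cI_{k+1}$ satisfies $|I|\ge\alpha(I)^r/r!$, so $(2/\beta)^{\alpha(I)}q^{|I|/2}\le e^{\tO(N_{k+1})}$. By \eqref{eq:RXi} it remains to bound the sum of $q^{|I|/2}$ over non-empty $I\in\cI_{k+1}$ with $\omega(I)\le t$.

Let each monomial $m\in I$ of degree $i+1$ send its exponent of $X_j$ to $m/X_j$, for every $j$. It sends $i+1$ in total, and a monomial of degree $i$ receives at most $i+r$. Hence the integers
\[
g_i=\Big\lfloor\frac{i+r}{i+1}\,h_i\Big\rfloor-h_{i+1},\qquad0\le i<t,
\]
are non-negative. They determine $I$, and $\sum_i(i+1)g_i\le r|I|$ by telescoping. The sum in question is therefore at most
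\[
\prod_{i=1}^t\big(1-q^{i/(2r)}\big)^{-1}\le\prod_{i=1}^t\Big(1+\frac{2r}{\beta i}\Big).
\]
For the second inequality of the lemma, bound each factor by $2rN_k^{k-1}(1+N_k/i)$ and use $\prod_{i\le t}(1+N_k/i)\le2^{t+\lceil N_k\rceil}$.
\end{proof}

\begin{lemma}\label{lem:gamma}
For $k\ge2$ we have $\gamma_k=\sup_{x>0}\big(A_k(x)+B_k^*(x)\big)>0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Alow}
A_k(x)\ge x\log(ek/x).
\end{equation}
Given integers $g_1,\dots,g_t\ge0$, put $e_t=g_t$ and
\[
e_i=g_i+\Big\lceil\frac{i+1}{i+k}\Big(e_{i+1}+\binom{i+k-1}{k-2}\Big)\Big\rceil\qquad\text{for }1\le i<t.
\]
By \eqref{eq:super} with $j=k-1$ we have $e_{i+1}\le e_i^{\langle i\rangle}$. By superadditivity, $h_i=\binom{i+k}{k}+e_i$ for $1\le i\le t$ defines an O-sequence counted by $R_k(t)$. Different $g$ give different sequences. Multiplying the definition of $e_i$ by $i+k$ and summing gives $k\sum_ie_i\le\sum_i(i+k)g_i+O(t^k)$. Therefore
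\[
R_k(t)\ge e^{-O(\beta t^k)}\prod_{i=1}^t\frac{k}{\beta(i+k)},
\]
and \eqref{eq:Alow} follows from \eqref{eq:base} and Stirling's formula.

By Lemma~\ref{lem:B}(2) there is a $\zeta$ with $B_k'(\zeta)=ke^{-\zeta}$. For $x=ke^{-\zeta}$ we have $B_k^*(x)=B_k(\zeta)-\zeta x$. Hence $A_k(x)+B_k^*(x)\ge B_k(\zeta)+ke^{-\zeta}>0$ by \eqref{eq:Alow} and Lemma~\ref{lem:B}(3).

It remains to prove that $A_k(x)=\sup\sum_{j=1}^mJ_k(y_j,y_{j-1})$, where the supremum is over the sequences in \eqref{eq:gamma} with $y_0=x$. Letting $\beta\to0$ in \eqref{eq:low} gives $A_k(x)\ge A_k(y)+J_k(y,x)$ for $0<y<x$. Since $A_k\ge0$ on $(0,1]$ by \eqref{eq:Alow}, the supremum is at most $A_k(x)$.

For the converse, take $y_0=x$ and $y_j=t_j/N$ from \eqref{eq:up}. Since $S(y_m)\to0$, we get $A_k(x)\le\sum_jJ^\Theta(y_j,y_{j-1})+o(1)$. It suffices to show that $J^\Theta\le J_k+O(e^{-\Theta})$ at each of these pairs $(y,y')=(y_j,y_{j-1})$. For $\theta>\Theta$ we clearly have $J_{k,\theta}\ge J_{k,\Theta}-O(e^{-\Theta})$. Moreover, $\theta\mapsto J_{k,\theta}(y,y')$ is convex with derivative
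\[
\int_0^{y'}\frac{du}{1+\Lambda_k(u,\theta)}-y.
\]
Since $\Lambda_k(u,-\Theta)\ge\Theta/4$ for $u\ge e^{-\Theta/(2k)}$, the derivative at $-\Theta$ is at most $e^{-\Theta/(2k)}+4y'/\Theta-y$. This is negative for large $C_2$, because $y'>\rho$ and $y\ge cy'/(2\ell)$. Thus the values $\theta<-\Theta$ do not affect the infimum.
\end{proof}

The leading constant can be found exactly.

\begin{lemma}\label{lem:pi}
As $\beta\to0$, we have $\beta\log G(\beta)\to\pi^2/4$.
\end{lemma}

\begin{proof}
An anti-lecture hall composition is a finitely supported integer sequence with $a_1/1\ge a_2/2\ge\dots\ge0$. Corteel and Savage \cite{CoSa03} proved that the generating function of these sequences, counted by their sum, is
\[
E(\beta)=\prod_{i\ge1}\frac{1+q^i}{1-q^{i+1}}.
\]
Comparison with an integral gives $\beta\log E(\beta)\to\pi^2/12+\pi^2/6=\pi^2/4$. By \eqref{eq:super} with $j=1$, the sequence $(1,a_2,a_3,\dots)$ is an O-sequence. Hence $G(\beta)\ge q(1-q)E(\beta)$.

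Conversely, let $I$ be compressed with $|I|=n$, and let $s=\lceil(6n)^{1/3}\rceil$. Then $X_2^s\notin I$, so only $X_0,X_1,X_2$ occur in degrees $i\ge s$. At most $h_i$ monomials of degree $i+1$ in $I$ are divisible by $X_0$. Every other one has the form $X_1^{i+1-j}X_2^j$ with $j<s$, and it forces into $I$ all $i-j+1$ monomials of degree $i$ in which $X_2$ has exponent $j$. Thus $h_{i+1}\le h_i+h_i/(i-s+1)$, and $(h_s,h_{s+1},\dots)$ is an anti-lecture hall composition. It follows that $L(n)\le(n+1)^se^{un}E(u)$ for every $u>0$. The choice $u=\pi/(2\sqrt n)$ gives $\log L(n)\le(\pi+o(1))\sqrt n$, and this implies the upper bound for $G$.
\end{proof}

\begin{theorem}\label{thm:G}
All $\gamma_k$ are finite, and for every fixed $K\ge1$,
\[
\log G(\beta)=\sum_{k=1}^K\gamma_kN_k+\tO(N_{K+1}).
\]
Moreover, for a suitable $M$ we have $\PP_\beta\big[\beta(t(h)+1)\notin[1/M,M]\big]\le e^{-1/\beta}$.
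\end{theorem}

\begin{proof}
We show by downward induction on $k\le K$ that, for $t=\lfloor xN_k\rfloor$ and locally uniformly in $x>0$,
\begin{equation}\label{eq:ind}
\log R_k(t)=(k-1)t\log N_k+N_kA_k(x)+\sum_{j=k+1}^K\gamma_jN_j+\tO(N_{K+1}).
\end{equation}
The case $k=K$ is \eqref{eq:base}. Assume \eqref{eq:ind} for some $k\ge2$. Let $t=\lfloor xN_{k-1}\rfloor$ and $H=(k-2)t\log N_{k-1}+N_{k-1}A_{k-1}(x)$. For bounded $\zeta$ and $z=e^\zeta N_k^{k-1}$, Theorem~\ref{thm:third} gives
\begin{equation}\label{eq:H}
\log\Xi_k(t;z)=H+N_kB_k(\zeta)+O(N_{K+1}).
\end{equation}
If $a$ is a $z$-mode, then \eqref{eq:mode} and \eqref{eq:H} show that $B_k(\zeta')\ge B_k(\zeta)+(\zeta'-\zeta)a/N_k-o(1)$ for each fixed $\zeta'$. Hence $a/N_k\to B_k'(\zeta)$. By Lemmas~\ref{lem:logc} and~\ref{lem:B}(2), every $a=\lfloor vN_k\rfloor$ with $v$ in a fixed interval $[1/M,M]$ is therefore a mode for some bounded $\zeta$. For these $a$, \eqref{eq:mode} yields
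\[
\log V_k(a,t)=H-(k-1)a\log N_k+N_kB_k^*(v)+O(N_{K+1}).
\]
Together with the induction hypothesis, this gives
\begin{equation}\label{eq:term}
\log\big(V_k(a,t)R_k(a)\big)=H+N_k\big(A_k(v)+B_k^*(v)\big)+\sum_{j=k+1}^K\gamma_jN_j+\tO(N_{K+1}).
\end{equation}

For arbitrary $a$ and any fixed $\zeta$, we get from \eqref{eq:mode}, \eqref{eq:H} and Lemma~\ref{lem:global} that
\[
\log\big(V_k(a,t)R_k(a)\big)\le H+N_k\big(B_k(\zeta)+C+o(1)\big)+(C-\zeta)a.
\]
Take $\zeta=C+1$ if $a\ge MN_k$, and $\zeta=-M$ if $a\le N_k/M$. By Lemma~\ref{lem:B}(2), the right-hand side is then at most $H-N_k$, provided that $M$ is large. Comparing with \eqref{eq:term}, which holds locally uniformly in $v>0$, we see that $A_k+B_k^*\le-1$ outside $[1/M,M]$. By Lemma~\ref{lem:gamma}, $\gamma_k$ is thus the supremum of $A_k+B_k^*$ over $[1/M,M]$, and it is finite. The sum \eqref{eq:R} for $R_{k-1}(t)$ has $t+1$ terms, so \eqref{eq:term} proves \eqref{eq:ind} for $k-1$.

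Finally, consider \eqref{eq:G}. With $x=\beta(t+1)$, Lemma~\ref{lem:global} bounds the logarithm of the term with index $t$ by
\[
\frac1\beta\Big(2\int_0^x\log\Big(1+\frac6u\Big)du-\frac{x^2}2\Big)+\tO(N_2).
\]
For large $M$, the terms with $x\notin[1/M,M]$ therefore add up to at most $e^{1/\beta}$. Since $G(\beta)\ge e^{2/\beta}$ by Lemma~\ref{lem:pi}, the last assertion follows. For $t=\lfloor x/\beta\rfloor$ with $x$ in a compact subset of $(0,\infty)$, \eqref{eq:ind} shows that the logarithm of the term is
\[
\frac1\beta\Big(A_1(x)-\frac{x^2}2-\int_0^x\log(1-e^{-u})\,du\Big)+\sum_{k=2}^K\gamma_kN_k+\tO(N_{K+1}).
\]
Taking the supremum over $x\in[1/(2M),M]$ gives the expansion with some constant as the coefficient of $N_1$. By Lemma~\ref{lem:pi}, this constant is $\gamma_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take $\beta=\pi/(2\sqrt n)$, so that $\gamma_1\beta^{-2}=n$. Fix $K\ge1$ and $\frac1{2K+2}<\eps'<\eps<\frac12$. For $u=\pm\beta^{3/2-\eps'}$, Theorem~\ref{thm:G} gives
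\begin{align*}
\log\EE_\beta\big[e^{u(|h|-n)}\big]&=\log G(\beta-u)-\log G(\beta)-un\\
&=O\big(u^2\beta^{-3}+|u|\beta^{-3/2}\big)+\tO(N_{K+1})=O(\beta^{-2\eps'}).
\end{align*}
By Markov's inequality, $\big||h|-n\big|\le\frac12\beta^{-3/2-\eps}$ with probability tending to $1$.

Let $M$ be as in Theorem~\ref{thm:G}. Call a head $(h_0,\dots,h_t)$ \emph{good} if
\[
\beta(t+1)\in[1/M,M]\qquad\text{and}\qquad\Big|n-\sum_{i\le t}h_i-\EE_\beta T_{t+1}\Big|\le\beta^{-3/2-\eps}.
\]
By the preceding estimate, Theorem~\ref{thm:G} and \eqref{eq:chern}, the head is good with probability tending to $1$. Given a good head, Lemma~\ref{lem:local} bounds from below the probability that the independent tail brings the length to exactly $n$. Hence
\begin{equation}\label{eq:point}
\PP_\beta\big[|h|=n\big]\ge\exp(-C\beta^{-2\eps}).
\end{equation}
Now \eqref{eq:cond} and Theorem~\ref{thm:G} give
\begin{equation}\label{eq:final}
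\log L(n)=\beta n+\sum_{k=1}^K\gamma_k\beta^{-1/k}+O(\beta^{-2\eps})=\sum_{k=1}^Kc_k\,n^{\frac1{2k}}+O(n^\eps).
\end{equation}
Applying this with $K+1$ in place of $K$ and $\eps=\frac1{2K+2}$, we obtain the stated error term. The coefficients are positive by Lemma~\ref{lem:gamma}. \qed

\subsection{Proof of Theorem~\ref{thm:ratio}}

Keep $\beta=\pi/(2\sqrt n)$ and fix $0<\eps<1/2$. Given a good head, the conditional probabilities of $|h|=n+1$ and $|h|=n$ have quotient $1+O(\beta^{3/2-\eps})$, by Lemma~\ref{lem:local}. By Theorem~\ref{thm:G} and \eqref{eq:chern}, all other heads together contribute at most $e^{-1/\beta}+\exp(-c\beta^{-2\eps})$ to either probability.

Since $K$ was arbitrary in Section~\ref{sec:main}, we may use \eqref{eq:point} with $\eps/2$ in place of $\eps$. It shows that this contribution is at most $\beta^2\,\PP_\beta[|h|=n]$ for large $n$. Therefore, by \eqref{eq:cond},
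\[
\frac{L(n+1)}{L(n)}=e^\beta\,\frac{\PP_\beta[|h|=n+1]}{\PP_\beta[|h|=n]}=1+\beta+O(\beta^{3/2-\eps}).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:points}}

The condition $h_1\le r$ means that only $X_0,\dots,X_{r-1}$ occur. Impose it in the definitions of $G$, $\PP_\beta$ and $R_k$, and put $K=r-2$. The identities \eqref{eq:R}, \eqref{eq:cond} and \eqref{eq:G} and the description of the tail remain valid, now with $R_{K+1}=1$ and $R_K(t)=\Xi_{K+1}(t;1)$. So \eqref{eq:base} still holds for $k=K$. Lemma~\ref{lem:global} holds as well, because the restriction only decreases $R_k$.

The induction in Theorem~\ref{thm:G} thus gives \eqref{eq:ind} with the same functions $A_k$ and the same constants, and Theorem~\ref{thm:G} holds for this value of $K$. The derivation of \eqref{eq:final} used only one value of $K$. Hence \eqref{eq:final} holds for $L_r(n)$ with every $\eps>\frac1{2r-2}$. \qed

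\end{document}
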